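\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\Inc}{\mathrm{Inc}}
\newcommand{\Dec}{\mathrm{Dec}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Grid}{Grid}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}{Open problem}

\title{Optimal exponents for pattern matching\\ on rich paths and principal classes}
\author{Claude}
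\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{Permutation Pattern Matching} (PPM) asks whether a permutation $\tau$ of length $n$
contains a permutation $\pi$. In $\cC$-PPM, both belong to a fixed class $\cC$. Jelínek, Opler
and Pekárek proved that $\cC$-PPM is hard when $\cC$ contains long, efficiently computable grid
paths in which a constant fraction of the cells equal a class $\cD$ that is not
monotone-griddable. We find the best possible exponent in their theorem for every $\cD$. It is an
explicit number $\alpha\in\{\frac12,\frac23,1\}$. We reduce 3-SAT with $m$ clauses to instances of
size $O(m^{1/\alpha}\log^2m)$, which excludes time $2^{O(n^{\alpha-\varepsilon})}$ under the
Satisfiability Hypothesis of Stearns and Hunt. Conversely, for every $\cD$, some class $\cC$ of
this kind admits an algorithm running in time $2^{O(n^\alpha\log^2n)}$.

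Under the same hypothesis, we determine the exponent of $\Av(\sigma)$-PPM for every $\sigma$ of
length at least four. Up to symmetry, it is $\frac12$ for $3412$, $3142$ and $4213$, it is
$\frac23$ for $41352$, and it is $1$ for all other patterns, including $4123$.
\end{abstract}

\section{Introduction}

An instance of \emph{Permutation Pattern Matching} (PPM) is a pair of permutations, a text $\tau$
of length $n$ and a pattern $\pi$. The question is whether some subsequence of $\tau$ is
order-isomorphic to $\pi$. The problem is NP-complete~\cite{BBL}, is fixed-parameter tractable in
the length of $\pi$~\cite{GM}, and can be solved in time $O(1.415^n)$~\cite{GR}.

Lower bounds for PPM have usually been based on the exponential time hypothesis (ETH). Recent
preprints claim to refute ETH, and Kozma~\cite{Kozma} shows that the claimed algorithms would
solve PPM in time $2^{o(n)}$. The savings in the exponent are subpolynomial, so they are
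consistent with the older \emph{Satisfiability Hypothesis} (SH) of Stearns and Hunt~\cite{SH};
see~\cite{MIT}. We therefore measure a problem by its \emph{exponent}, the infimum of the numbers
$\gamma>0$ for which it can be solved in time $2^{O(n^\gamma)}$. Our reductions and algorithms
are unconditional, and SH serves only to conclude that they match.

\paragraph*{Restricted instances}
In $\cC$-PPM, the text and the pattern come from a permutation class $\cC$. The most studied
classes are the principal classes $\Av(\sigma)$, defined by one forbidden pattern. For
$|\sigma|\le3$ the problem is polynomial~\cite{BBL,GV}, and Jelínek and Kynčl~\cite{JK} proved it
NP-complete for $\sigma=4321$. Jelínek, Opler and Pekárek~\cite{JOP} gave an almost linear
reduction from 3-SAT for every $\sigma$ of length at least four outside the symmetry types of
$3412$, $3142$, $4213$, $4123$ and $41352$. They asked for the complexity of these five cases, and
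for the classes on which PPM can be solved in time $2^{O(n^{1-\varepsilon})}$.

We show that under SH, the exponent of $\Av(\sigma)$-PPM for $|\sigma|\ge4$ is exactly
\begin{itemize}
\item $1/2$ if $\sigma$ is symmetric to $3412$, $3142$ or $4213$,
\item $2/3$ if $\sigma$ is symmetric to $41352$, and
\item $1$ otherwise.
\end{itemize}
Thus the five cases fall into three different levels of difficulty, and the second question is
answered for all principal classes.

\paragraph*{Grid classes}
The main theorem of~\cite{JOP} applies to classes $\cC$ with the \emph{computable $\cD$-rich path
property}, where $\cD$ is not monotone-griddable. It turns a formula with $m$ clauses into an
instance of size $O(m\log m)$ if $\cD$ contains a monotone juxtaposition, and of size $O(m^2)$
otherwise. The resulting lower bounds on the exponent are $1$ and $1/2$.

Our main result, Theorem~\ref{thm-hard}, replaces these two cases by three, which are
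distinguished by finitely many subclasses of $\cD$. For example, the lower bound rises from $1/2$
to $1$ when $\cD$ is the class of layered permutations. It rises from $1/2$ to $2/3$ when $\cD$
consists of the direct sums of a Fibonacci permutation and a decreasing one. By
Theorem~\ref{thm-alg}, no further increase is possible for any~$\cD$.

We use several ideas from earlier work. Anchors, nested pairs of points and sorting by
juxtapositions appear in~\cite{JOP}, and the spiral layout appears in~\cite{JK}. In a paper on
sorting, Jelínek, Opler and Pekárek~\cite{JOPsort} identified the twelve minimal classes that sort
in polylogarithmic time, which form our family $\fA$. They treated the other classes by a
structure theorem and by drawings on surfaces, and Section~\ref{ssec-stair} adapts that method.
Lower bounds for counting patterns in an unrestricted text are given in~\cite{JOPpaths}.

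\section{Preliminaries}

We identify a permutation $\pi$ with its diagram $\{(i,\pi_i)\}$. An \emph{embedding} of $\pi$
into $\tau$ is an injection of diagrams preserving the horizontal and the vertical order. If one
exists, $\tau$ \emph{contains} $\pi$, and otherwise it \emph{avoids} $\pi$. A \emph{class} is a
set of permutations closed downwards under containment, and $\Av(\sigma)$ is the class of those
avoiding $\sigma$. The eight \emph{symmetries} are generated by reversal, complement and inverse.

We write $\iota_k$ and $\delta_k$ for the increasing and decreasing permutations of length $k$,
and $\Inc$ and $\Dec$ for the two monotone classes. The direct sum $\pi\oplus\sigma$ places
$\sigma$ to the right of and above $\pi$. The skew sum $\pi\ominus\sigma$ places it to the right
and below. The closure of $\cC$ under direct sums is $\bigoplus\cC$. The \emph{Fibonacci class}
$\oplus21$ consists of the direct sums of copies of $1$ and $21$. The class
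$\sigma[\cC_1,\dots,\cC_k]$ consists of the permutations obtained by inflating the $i$-th point of
$\sigma$ by a possibly empty member of $\cC_i$, for each $i$.

\subsection{Grid classes}

For a matrix $\cM$ of classes, $\Grid(\cM)$ consists of the permutations that can be cut by
horizontal and vertical lines into cells belonging to the corresponding entries. A class is
\emph{monotone-griddable} if it lies in some $\Grid(\cM)$ with all entries monotone or empty. This
fails exactly when it contains $\oplus21$ or its reverse~\cite{HV}. A \emph{monotone
juxtaposition} is the grid class of a $1\times2$ or $2\times1$ matrix with two monotone entries.

The \emph{cell graph} of $\cM$ joins the infinite entries that are consecutive in a row or column.
A path is \emph{proper-turning} if no row or column has three of its entries.
Following~\cite{JOP}, $\cC$ has the \emph{computable $\cD$-rich path property} if for some
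$\varepsilon>0$ we can compute, in time polynomial in $k$, a matrix $\cM$ with
$\Grid(\cM)\subseteq\cC$ whose cell graph is a proper-turning path of length $k$ with at least
$\varepsilon k$ entries equal to $\cD$. As in~\cite{JOP}, the other entries of the path are taken
to be monotone.

The \emph{increasing staircase} is the path $(0,0),(1,0),(1,1),(2,1),\dots$, with the column
written first. Let $\St(\cD)$ be the union of the grid classes of its finite parts, with all path
entries equal to $\cD$. For infinite $\cD$, it has the computable $\cD$-rich path property.

Let $\fA$ be the family consisting of the monotone juxtapositions and of the symmetries of
\[
\textstyle\bigoplus\Dec\quad\text{and}\quad\bigoplus21[\Inc,\Inc].
\]
Let $\fB$ be the family of all symmetries of
\[
12[\Inc,\Dec],\qquad132[\Inc,\Inc,\Inc]\quad\text{and}\quad321[\Inc,\Inc,\Inc].
\]
For a class $\cD$ that is not monotone-griddable, define
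\[
\alpha(\cD)=\begin{cases}
1&\text{if $\cD$ contains a class from $\fA$,}\\
2/3&\text{if $\cD$ contains a class from $\fB$ but none from $\fA$,}\\
1/2&\text{otherwise.}
\end{cases}
\]

\subsection{Pattern matching complexity}

We treat $\cC$-PPM as a promise problem, and the size $n$ of an instance is the length of its
text. SH asserts that for no $\varepsilon>0$ can satisfiability of CNF formulas of length $\ell$
be decided in time $2^{O(\ell^{1-\varepsilon})}$. Standard reductions of linear size produce
formulas in which every clause has two or three literals and every variable occurs at most three
times. We assume that 3-SAT instances have this form, and write $m$ for the number of clauses.
Under SH, a polynomial-time reduction to instances of size $m^{1/\gamma+o(1)}$ shows that the
exponent is at least $\gamma$.

The \emph{incidence graph} $G_\pi$ is the union of the \emph{$x$-path}, which visits the points of
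$\pi$ from left to right, and the \emph{$y$-path}, which visits them from bottom to top. We write
$\tw(\pi)$ and $\diam(\pi)$ for its treewidth and diameter.

\begin{fact}[\cite{AR,BKM}]\label{fact-tw}
PPM can be solved in time $n^{O(\tw(\pi)+1)}$.
\end{fact}

\begin{fact}\label{fact-draw}
A graph on $n$ vertices drawn with $c$ crossings on a surface of Euler genus $g$ has treewidth
$O(\sqrt{(g+1)(n+c)})$.
\end{fact}

For $c=0$, see~\cite{DMW}. In general, turn the crossings into vertices, take a tree
decomposition, and replace each crossing in each bag by the ends of its two edges.

\section{Hardness of PPM}

\begin{theorem}\label{thm-hard}
Suppose that $\cD$ is not monotone-griddable and that $\cC$ has the computable $\cD$-rich path
property. Then 3-SAT with $m$ clauses reduces in polynomial time to instances of $\cC$-PPM of size
\begin{itemize}
\item $O(m\log^2m)$ if $\alpha(\cD)=1$, and $O(m\log m)$ if $\cD$ contains a monotone
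juxtaposition,
\item $O(m^{3/2}\log m)$ if $\alpha(\cD)=2/3$,
\item $O(m^2)$ if $\alpha(\cD)=1/2$.
\end{itemize}
Hence, under SH, the exponent of $\cC$-PPM is at least $\alpha(\cD)$.
\end{theorem}

The bounds $O(m\log m)$ and $O(m^2)$ are those of~\cite{JOP}. We show in Section~\ref{sec-alg}
that the exponent $\alpha(\cD)$ is attained by $\cC=\St(\cD)$.

\subsection{Overview of the proof}

We express the formula as a program acting on a list of Boolean variables. It creates one variable
for each occurrence of a literal and checks the clauses. It then sorts the list, and checks that
the occurrences of each variable agree. The program is translated into a layered planar circuit,
and the circuit into two permutations drawn along a path.

Each layer of the circuit has its own markers, which every embedding must fix and which hold the
rest of the layer in place. We are therefore free to rearrange the wires in any way that $\cD$
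allows, and the size of the instance depends only on how fast $\cD$ can sort. We provide two
interchangeable sets of non-monotone gates. One serves for Theorem~\ref{thm-hard}, and the other
for the principal classes in Section~\ref{ssec-cons}.

\subsection{Details of the hardness reduction}

\subsubsection{Chains}

A \emph{chain} consists of disjoint finite sets $C_0,\dots,C_L$, called \emph{cells}, and of a
linear order on $C_{j-1}\cup C_j$ for each $0\le j\le L+1$, called \emph{line $j$}. Here
$C_{-1}=C_{L+1}=\emptyset$. Lines $j$ and $j+1$ are the \emph{incoming} and \emph{outgoing} lines
of $C_j$. The \emph{shape} of a cell is the permutation obtained by listing its points in the
outgoing order and recording their ranks in the incoming order.

A proper-turning path with $L+1$ entries occupies an alternating sequence of $L+2$ rows and
columns. Orient each of these rows up or down, and each column left or right. We \emph{draw} a
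chain along the path by putting $C_j$ in the $j$-th entry and ordering each row and column as the
corresponding line prescribes. The result is a permutation in which each cell induces a symmetry
of its shape.

\subsubsection{Gates}

A \emph{wire} has a fixed sign, $+$ or $-$, and is either \emph{active} or \emph{idle}.
Table~\ref{tab} lists the \emph{gates}, with their input wires $a,b,c$, their output wires $r,s$,
and a constraint on which of these are active. Every constraint stays true when an input is made
idle. A \emph{step} is a nonempty list of gates. A \emph{circuit} is a sequence of steps in which
the list of outputs of each step is the list of inputs of the next. The first step has no inputs
and the last has no outputs. A circuit is \emph{satisfiable} if some state of its wires meets all
the constraints.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\setlength{\arraycolsep}{3.5pt}
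$\begin{array}{l|l|l|ll|ll}
\text{gate}&\text{wires}&\text{constraint}&\multicolumn{2}{l|}{\text{input words}}&
\multicolumn{2}{l}{\text{output words}}\\\hline
\text{pass}&a^+\to r^+&a\Rightarrow r&a_0u_0a_1u_1&au&u_0r_0u_1r_1&ur\\
\text{pass}&a^-\to r^-&a\Rightarrow r&u_0a_0u_1a_1&ua&r_0u_0r_1u_1&ru\\
\text{drop}&a^\pm\to&\text{none}&a_0a_1&a&&\\
\text{cup}&\to r^-s^+&r\vee s&u_0u_1&u&r_0u_0r_1s_0u_1s_1&rus\\
\text{cap}&a^+b^-\to&\neg(a\wedge b)&a_0u_0a_1b_0u_1b_1&aub&u_0u_1&u\\
\text{split}&a^+\to r^+s^+&a\Rightarrow r,\ r\Rightarrow s&a_0u_0a_1u_1v_0v_1&auv&
u_0r_0u_1v_0r_1s_0v_1s_1&urvs\\\hline
\text{flip}&a^+\to r^-&a\Rightarrow r&a_0u_0a_1u_1&au&r_0u_1r_1u_0&ru\\
\text{flip}&a^-\to r^+&a\Rightarrow r&u_0a_0u_1a_1&ua&u_1r_0u_0r_1&ur\\
\text{AND}&a^+b^-\to r^-&(a\wedge b)\Rightarrow r&a_0u_0a_1u_1b_0u_2b_1&aub&r_0u_1r_1u_0u_2&ru\\\hline
S_1&a^+b^+\to&\neg(a\wedge b)&a_0u_0a_1u_1b_0v_0b_1v_1&aubv&u_0v_1u_1v_0&uv\\
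S_2&a^-b^-\to&\neg(a\wedge b)&u_0a_0u_1a_1v_0b_0v_1b_1&uavb&v_1u_0v_0u_1&vu\\
S_3&a^+b^+c^-\to&\neg(a\wedge b\wedge c)&a_0u_0a_1u_1b_0v_0b_1v_1c_0v_2c_1&aubvc&
u_0v_1u_1v_0v_2&uv
\end{array}$
\caption{The \emph{basic} gates (top), the \emph{Fibonacci} gates (middle) and the \emph{sealed}
gates (bottom). Words with subscripts describe the text, and the others describe the
pattern.}\label{tab}
\end{table}

The words in the table use input letters $a,b,c$, middle letters $u,v$ and output letters $r,s$. A
\emph{local embedding} of a gate maps its pattern letters injectively to text letters of the same
kind (input, middle or output), and preserves the order in both words. An input or output letter
$p$ of sign $+$ is \emph{active} if it is mapped to $p_1$ or to a later letter. One of sign $-$ is
active if it is mapped to $p_0$ or to an earlier letter.

\begin{lemma}\label{lem-gates}
Every local embedding of a gate satisfies its constraint. Conversely, every state satisfying the
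constraint comes from a local embedding that maps each input and output letter $p$ to $p_0$
or~$p_1$.
\end{lemma}
\begin{proof}
In a pass or a flip, an active $a$ leaves one position for $u$, and this leaves only the active
position for $r$. In the cup no middle letter lies between $r_1$ and $s_0$, and in the cap none
lies between $a_1$ and $b_0$. In the split, an active $a$ sends $u$ to $u_1$ or later, which makes
$r$ active, and an active $r$ forces $v\mapsto v_1$ and $s\mapsto s_1$. In AND, two active inputs
force $u\mapsto u_1$ and $r\mapsto r_0$. An active $b$ in $S_1$, or active $b$ and $c$ in $S_3$,
force in turn $v\mapsto v_1$, $u\mapsto u_0$ and $a\mapsto a_0$. In $S_2$, an active $a$ forces
$u\mapsto u_0$, $v\mapsto v_1$ and $b\mapsto b_1$.

For the converse, give $u$ the subscript of the image of $a$ (of $r$ in the cup), and give $v$ the
subscript of the image of $b$ (of $r$ in the split). There are two exceptions. In AND, use $u_2$
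when $a$ is active and $b$ is idle. In $S_3$, use $v_2$ when $b$ is active and $c$ is idle.
\end{proof}

\subsubsection{Constructing the instance}

From a circuit we build a text chain and a pattern chain. Each step contributes four consecutive
cells $M,X,Y,Z$, and each gate has a \emph{box} in each of them. In both orders of its cell, a box
consists of two points called \emph{guards}, then its \emph{letters}, then two more guards. The
letters are the input letters of the gate in $X$, the middle letters in $Y$, the output letters in
$Z$, and another copy of the input letters in $M$.

A \emph{link} from a letter $p$ to the letter $q$ of the same wire in the next cell consists of a
text word and a pattern word. These are $p_0q_0p_1q_1$ and $pq$ for sign $+$, and $q_0p_0q_1p_1$
and $qp$ for sign $-$. If $p$ is active, an order-preserving map must make $q$ active too.

On each of the three lines inside a step, the gates follow one another, and each contributes
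\begin{equation}\label{eq-line}
g_1h_1h_2g_2\;W\;g_3h_3h_4g_4.
\end{equation}
Here the $g_i$ are its guards in the earlier cell and the $h_i$ are those in the later cell. The
word $W$ is the sequence of links on the line $MX$, the input word on $XY$, and the output word on
$YZ$. On the line between $Z$ and the next cell $M$, we write the links of all the wires in order.
We insert the guards of both cells outside the links, in the same way in both chains, so that both
cells have increasing shape and the line starts and ends with a guard of $Z$. The first $M$ and
the last $Z$ are given increasing shape as well.

Next, replace each guard of each cell $M$ by a \emph{marker}: two points that are consecutive on
both lines and form $21$ in the shape. Finally, add an \emph{anchor} $C_0$ of increasing shape
with $2N$ points, where $N$ is one more than the number of all other text points. On line $1$,
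place the whole first cell $M$ between the two halves of the anchor.

We allow two variations.
\begin{description}
\item[Padding.] A cell $X$ or $Z$ may be replaced by several consecutive copies of itself, joined
as in~\eqref{eq-line} with $W$ a sequence of links.
\item[Rearranging.] In a step made of passes, the boxes of $Y$ may appear on the outgoing line in
any order, and any of them may be reversed there, guards included. The boxes of $Z$ and the output
wires follow the new order. A pass whose box is reversed uses the output words of a flip. The
shape of $Y$ is then the permutation of the wires, with each wire inflated by a monotone sequence.
\end{description}

If only basic and Fibonacci gates are used, then all shapes belong to $\oplus21$, except possibly
those of the cells $Y$ in rearranging steps.

\subsubsection{Programs}

A \emph{program} maintains a list of Boolean variables, possibly with repetitions, which is empty
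at the start and at the end. It may insert a new variable, duplicate an entry, delete an entry, or
perform a \emph{test}. A test removes two or three consecutive entries and imposes a clause with
one literal on each of them. In one \emph{round}, operations are applied at disjoint places of the
list. The program is satisfiable if the set of imposed clauses is.

\begin{lemma}\label{lem-prog}
A program can be translated into an equisatisfiable circuit using basic and Fibonacci gates, and
also into one using basic and sealed gates. Each entry is represented by two adjacent wires. A
round on lists of length $O(w)$ becomes $O(1)$ steps with $O(w)$ gates each.
\end{lemma}
\begin{proof}
Sealed gates simulate flips. To flip $a^-$, put a cup $r^-s^+$ after it and apply $S_2$ to $a,r$,
leaving $s$. To flip $a^+$, put the cup before it and apply $S_1$ to $s,a$, leaving $r$. So with
either set of gates we may ignore signs. With either set we can also forbid three adjacent wires
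from all being active, by $S_3$ or by an AND followed by a cap.

An entry $x$ is represented by wires labelled $x,\bar x$. A new variable is a cup, and a deletion
is two drops. To \emph{turn} the wires $x,\bar x$ into $\bar x,x$, put a cup $r,s$ between them
and split both its outputs, obtaining $x,r',r'',s',s'',\bar x$. Cap the first two wires and the
last two, and label $r''$ by $\bar x$ and $s'$ by $x$. If the old wire $x$ is active, then $r'$
and $r$ are idle, so $s$ and $s'$ are active. The case of $\bar x$ is symmetric. To duplicate an
entry, split both its wires and turn the middle two. For a test, drop the wires labelled by the
literals of the clause, and forbid the remaining ones from all being active.

A solution of the program satisfies the circuit: make exactly the wires with true labels active,
and give the two outputs of every cup opposite states. Conversely, given a satisfying state of the
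circuit, declare $x$ true if the first output of its cup is active. By induction, every wire with
a true label is active. Hence every tested clause holds.
\end{proof}

A program can exchange two adjacent entries in $O(1)$ rounds, by the usual planar
crossover~\cite{Gold}. First, to replace $x,y$ by $z=\neg(x\wedge y)$, create the list
$x,x,y,y,z,z,z,z$ and test successively $y\vee z$, $\bar x\vee\bar y\vee\bar z$ and $x\vee z$.
Writing $x\mid y$ for this operation, we can pass from $x,y$ to $x,z,z,y$, and then to
$(x\mid z)\mid(z\mid y)=x+y$, with addition modulo two. Finally, we can pass from $x,y$ to
$x,\,x+y,\,x+y,\,y$, and then to $y,x$. Using duplications and exchanges, we can also impose
clauses on boundedly many consecutive entries in $O(1)$ rounds without removing them.

The program for a formula $\Phi$ has three phases.
\begin{description}
\item[Clause phase.] Create a variable for each occurrence of a variable in $\Phi$, in the order
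of the clauses, and impose the clauses on them.
\item[Sorting phase.] Permute the list so that the occurrences of each variable are consecutive.
\item[Consistency phase.] Impose equality on the occurrences of each variable, and delete
everything.
\end{description}
It is satisfiable exactly when $\Phi$ is. The lists have length $O(m)$, and the first and last
phases take $O(1)$ rounds.

\subsubsection{The sorting phase}

\begin{lemma}\label{lem-sort}
Let $\cE$ be a class containing $\oplus21$. Any permutation of a list of length $w$ can be carried
out by $s$ steps with $O(w)$ gates each and all shapes in $\cE$, where $s$ is $O(w)$,
$O(\sqrt w\log w)$ or $O(\log^2w)$ according as $\alpha(\cE)$ is $1/2$, $2/3$ or $1$. If $\cE$
contains a monotone juxtaposition, then $s=O(\log w)$.
\end{lemma}
\begin{proof}
Odd-even transposition sort uses $w$ rounds of disjoint adjacent exchanges~\cite{Knuth}. This
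gives $s=O(w)$ for every $\cE$. The other bounds use rearranging steps. A \emph{stable partition}
moves a chosen set of entries to the front, keeping the order within the set and within its
complement. By radix sort, every permutation is a product of $\lceil\log_2w\rceil$ stable
partitions.

A juxtaposition with two columns performs a stable partition, except that it may reverse one or
both parts. Applying it again to the same parts undoes the reversals. A juxtaposition with two
rows performs the inverse steps, so we decompose the inverse permutation instead.

Every other class in $\fA\cup\fB$ is one of
\begin{gather*}
\textstyle\bigoplus\Dec,\quad\bigoplus21[\Inc,\Inc],\quad12[\Inc,\Dec],\quad12[\Dec,\Inc],\\
132[\Inc,\Inc,\Inc],\quad213[\Inc,\Inc,\Inc],\quad321[\Inc,\Inc,\Inc],
\end{gather*}
or the reverse of one of them. Each reverse contains $\Dec$, so by additionally reversing the
whole list it simulates the unreversed class in two steps. It suffices to treat these seven
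classes.

The class $\bigoplus21[\Inc,\Inc]$ exchanges any number of disjoint pairs of adjacent intervals in
one step. The class $\bigoplus\Dec$ does so in two, by reversing both intervals and then their
union. For a stable partition, treat the two halves of the list recursively and in parallel, and
finish with one exchange of intervals. This takes $O(\log w)$ steps.

The other five classes can exchange one pair of adjacent intervals in $O(1)$ steps. By left-right
symmetry, we may ignore $12[\Dec,\Inc]$ and $213[\Inc,\Inc,\Inc]$. Consider the move $PQR\to PRQ$
on a list cut into three intervals. It is a single step of $132[\Inc,\Inc,\Inc]$. With
$321[\Inc,\Inc,\Inc]$ we use $PQR\to RQP\to PRQ$, and with $12[\Inc,\Dec]$ we use
$PQR\to PQR^{\mathrm{rev}}\to PRQ^{\mathrm{rev}}\to PRQ$. Two such moves give
$PQRS\to PRSQ\to PRQS$. For a stable partition, cut the list into $O(\sqrt w)$ intervals of length
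$O(\sqrt w)$, and partition all of them in parallel by odd-even sort. Then, from left to right,
bring the chosen part of each interval to its place by one exchange of adjacent intervals. This
takes $O(\sqrt w)$ steps.
\end{proof}

\subsection{Correctness}

\begin{lemma}\label{lem-correct}
Draw the pattern chain and the text chain of a circuit along the same oriented path, obtaining
$\pi$ and $\tau$. The circuit is satisfiable if and only if $\tau$ contains $\pi$.
\end{lemma}
\begin{proof}
\emph{The ``only if'' part.} Map the anchor, the markers and the guards to their counterparts. Map
each letter $p$ of a wire to $p_0$ or $p_1$ according to the state of the wire, and map the middle
letters by Lemma~\ref{lem-gates}. This map preserves the cells and the order on each line, so it
is an embedding.

\emph{The ``if'' part.} Let $\phi$ be an embedding, and call a point \emph{fixed} if $\phi$ sends
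it to its counterpart. By the choice of $N$, some point $p$ of the first half of the anchor and
some point $q$ of the second half are mapped to the anchor. A point $z$ of the first cell $M$ lies
between $p$ and $q$ on line $1$, so $\phi(z)$ lies in $M$ or in the anchor. In the latter case
$\phi(z)$ would lie between $\phi(p)$ and $\phi(q)$ in both coordinates, whereas $z$ lies between
$p$ and $q$ in only one. So the first cell $M$ is mapped into its counterpart.

Suppose this holds for the cell $M$ of some step. The only inversions of its shape are the
markers, and both chains have equally many, so the markers are fixed. In~\eqref{eq-line}, the
guards $h_1,h_2$ are the only text points between $g_1$ and $g_2$ in the relevant coordinate, and
similarly for $h_3,h_4$. By induction, all the guards of the step are fixed. The letters of a box
are the only points between its two inner guards in both coordinates, so they are mapped to
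letters of the same box.

Let $M'$ be the first cell of the next step, and let $Z$ be the cell before it. Both lines of $Z$
have fixed guards as the extreme points of $Z$. The points of $M'$ lie between these guards in the
coordinate of the common line, so they are mapped into $Z\cup M'$. They do not lie between them in
the other coordinate, so they are mapped into $M'$. The induction therefore covers all steps.

Thus $\phi$ induces a local embedding of every gate. Give each wire the state of its letter in the
gate that outputs it. If the wire is active, then by the links its letter in the receiving gate is
active. The letters satisfy all constraints by Lemma~\ref{lem-gates}, and the constraints stay
true when inputs are made idle. So the circuit is satisfied.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-hard}]
Compute a $\cD$-rich path of length $k$. Orient its rows and columns one after another so that
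each entry, read as a class of shapes, equals $\Inc$ or contains $\oplus21$. This is possible
because $\cD$ contains $\oplus21$ or its reverse, and changing the orientation of the outgoing
line reverses all shapes. At least $\varepsilon k/8$ entries become the same symmetry $\cE$ of
$\cD$, and $\alpha(\cE)=\alpha(\cD)$.

Build the circuit for $\Phi$ from basic and Fibonacci gates, sorting by Lemma~\ref{lem-sort}. Let
$s$ be the resulting bound on its number of steps. A suitable $k=O(s)$ provides $2s$ pairwise
non-adjacent inner entries equal to $\cE$. Use them alternately for the cells $M$ and $Y$, and
fill the entries between them with the padded cells $X$ and $Z$. Put the anchor just before the
first $M$ and the final cell $Z$ just after the last $Y$. Both chains are drawn inside a grid
subclass of $\cC$, and they have $O(ms)$ points. Lemmas~\ref{lem-prog}, \ref{lem-sort}
and~\ref{lem-correct} finish the proof.
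\end{proof}

\subsection{Consequences}\label{ssec-cons}

We now apply the construction to principal classes.

\begin{theorem}\label{thm-principal}
Let $|\sigma|\ge4$. Then 3-SAT with $m$ clauses reduces in polynomial time to instances of
$\Av(\sigma)$-PPM of size $O(m^2)$ if $\sigma$ is symmetric to $3412$, $3142$ or $4213$, of size
$O(m^{3/2})$ if $\sigma$ is symmetric to $41352$, and of size $O(m\log^2m)$ otherwise.
\end{theorem}

Suppose that $\sigma$ is not symmetric to $3412$, $3142$, $4213$, $4123$ or $41352$.
By~\cite[Section~3.4]{JOP}, $\Av(\sigma)$ has the computable $\cD$-rich path property for a class
$\cD$ that contains a monotone juxtaposition and is not monotone-griddable. So these cases are
already known, and the next four propositions treat the remaining five types.

We use basic and sealed gates, and no padding. The cells $M,X,Y,Z$ then have indices $1,2,3,0$
modulo four. In the absence of rearranging steps, Table~\ref{tab} shows that both chains have the
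following property.
\begin{quote}
(S) Even cells have increasing shape. The shape of an odd cell is a direct sum of \emph{blocks}
$1$, $21$, $312$ and $4132$, all of which avoid $231$. Each block is consecutive on the outgoing
line.
\end{quote}
With odd-even sorting, the chains have $O(m^2)$ points. By Lemma~\ref{lem-correct}, it remains to
find a path along which their drawings avoid $\sigma$.

\begin{proposition}
A chain satisfying \textup{(S)} avoids $3241$, the inverse of $4213$, when drawn along the
increasing staircase with rows oriented up and columns right.
\end{proposition}
\begin{proof}
No point lies above and to the left of a point of an even cell. So in an occurrence of $3241$, the
points $2$ and $1$ belong to odd cells. They form an inversion and hence lie in one block. The
block is horizontally consecutive, so it also contains the point $4$. It therefore contains $231$,
a contradiction.
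\end{proof}

In the other cases, we orient the lines $0,1,2,3,\dots$ periodically left, down, right, up. Every
even cell is then drawn as an increasing sequence. Every odd cell is drawn as a skew sum of
horizontally consecutive blocks that avoid $132$.

\begin{proposition}
Theorem~\ref{thm-principal} holds for $1432$, the complement of $4123$.
\end{proposition}
\begin{proof}
Put $C_{2i}$ at position $(-i,i)$ and $C_{2i+1}$ at $(-i-1,i)$. Sort by $O(\log^2m)$ rearranging
steps with shapes in $\bigoplus\Dec$, as in Lemma~\ref{lem-sort}. An interval of wires reversed by
such a step would be drawn as an increasing block $B$ of $Y$. We replace $B$ by a \emph{detour}, a
block made of three copies of the boxes of $B$, arranged as
\[
\begin{pmatrix}B^3&B^2\\&B^1\end{pmatrix},
\qquad\text{with $B^1$ and $B^3$ decreasing and $B^2$ increasing.}
\]
The set $B^1$ takes the place of $B$ in the vertical order, and $B^3$ takes its place in the
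horizontal order. The right column and the top row of the detour are inserted between gates and
contain no other points. In the right column, read leftwards, we join $B^1$ to $B^2$ as in padding.
In the top row, read downwards, we join $B^2$ to $B^3$ in the same way.

The $i$-th lowest point of $B^1$ corresponds to the $i$-th leftmost point of $B^3$, so the detour
rearranges the wires as $B$ did. The proof of Lemma~\ref{lem-correct} still applies: the guards of
$B^1,B^2,B^3$ are fixed in turn by~\eqref{eq-line}, the letters stay in their boxes, and the links
transmit activity. The size is $O(m\log^2m)$.

Suppose that $z,p,q,r$ is an occurrence of $1432$. If $z$ were in an even cell, then everything
above and to the right of it would lie in that increasing cell. So $z$ lies in a block $B$ of an
odd cell. The points $p,q,r$ lie in $B$, in the increasing cell above it, or in the increasing
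cell to its right. The point $q$ is not in the cell above, since $p$ would be there too. It is not
in the cell to the right, since $r$ would be there too. Thus $q\in B$.

If $B$ is an ordinary block, then $p\in B$, and $z,p,q$ form $132$ in $B$, which is impossible. If
$B$ is a detour, then the upper point of each of its increasing pairs is in $B^2$. Hence $q\in B^2$
and $p,r\notin B$. But $p$ is horizontally between $z$ and $q$, which excludes $z\in B^1\cup B^2$,
and $r$ is vertically between them, which excludes $z\in B^3$.
\end{proof}

In the \emph{spiral}, line $j$ lies at distance $L+2-j$ from the origin. It lies to the right of,
above, to the left of or below the origin for $j\equiv0,1,2,3\pmod4$, respectively. So the cells
lie successively in the quadrants NE, NW, SW and SE. The even cells together form an increasing
sequence, and the odd cells together form a skew sum of their blocks.

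\begin{proposition}\label{pro-spiral}
Draw a chain of our construction satisfying \textup{(S)} along the spiral. In every occurrence
$p_1p_2p_3p_4$ of $2143$ or $3142$, the points $p_2,p_3,p_4$ lie in one block. Consequently, the
drawing avoids $3142$ and also $2143$, the reverse of $3412$.
\end{proposition}
\begin{proof}
Suppose that some increasing pair of the occurrence lies in odd cells. Then it lies in one block
$B$. Each increasing pair has one point among $p_1,p_2$ and the other among $p_3,p_4$, and $B$ is
horizontally consecutive, so $p_2,p_3\in B$. As $p_4$ is vertically between them, $B$ is not a
marker, and so $B$ lies in SE. The point $p_4$ lies further right, hence also in SE, and therefore
in $B$.

Otherwise, the odd cells contribute a decreasing subsequence and the even cells an increasing one.
The pattern $2143$ has no such partition. For $3142$, it forces $p_1,p_4$ into odd cells and
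$p_2,p_3$ into even cells. Since $p_4$ is above and to the right of $p_2$, the point $p_2$ is in
SW. Similarly $p_3$ is in NE, and then $p_1$ is in NW and $p_4$ is in SE. Let $j_i$ be the index
of the cell of $p_i$. As $p_1$ is left of $p_2$, we have $j_1<j_2$. In the same way, $p_2$ below
$p_4$ gives $j_2<j_4$, $p_4$ right of $p_3$ gives $j_4<j_3$, and $p_3$ above $p_1$ gives
$j_3<j_1$. This is a contradiction.

The last assertion follows because $p_2p_3p_4$ is an occurrence of $132$. This is the only place
where we use that the blocks avoid $132$.
\end{proof}

\begin{proposition}
Theorem~\ref{thm-principal} holds for $41352$.
\end{proposition}
\begin{proof}
Divide the clauses into $q=O(\sqrt m)$ consecutive groups of size $O(\sqrt m)$. After the clause
phase, sort each group by variables, using $O(\sqrt m)$ rounds of odd-even sort. Then, for each
group $g$ and \emph{each} variable $x$ of $\Phi$, create entries $x_g^{\mathrm{in}}$ (if $g>1$)
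and $x_g^{\mathrm{out}}$ (if $g<q$) at the place of $x$ in the sorted group. Impose equality on
these entries and the occurrences of $x$ in the group, and delete the occurrences. This takes
$O(1)$ rounds on lists of length $O(m^{3/2})$, so the total size is $O(m^{3/2})$.

It remains to enforce $x_g^{\mathrm{out}}=x_{g+1}^{\mathrm{in}}$, that is, to equate the $i$-th
out-entry with the $i$-th in-entry for every $i$. Give the wires $x,\bar x$ of each out-entry the
sign $+$. Turn the wires of each in-entry into the order $\bar x,x$, and give them the sign $-$.
Since wires with true labels are active, it suffices to forbid the $i$-th positive wire and the
$i$-th negative wire from both being active.

Append a step of passes, omitting its cell $Z$ and the guards of its cell $Y$. Let $u^i$ and $v^i$
be the middle letters of the $i$-th positive and the $i$-th negative wire. On the outgoing line of
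$Y$, concatenate over $i$ the words $u^i_0v^i_0u^i_1v^i_1$ in the text and $u^iv^i$ in the
pattern. An embedding maps $Y$ into $Y$, by the argument used for $M'$ in Lemma~\ref{lem-correct}.
The guards of $X$ then restrict each middle letter to its own two positions. The new line excludes
exactly the pairs $(u^i_1,v^i_0)$, and such a pair is forced exactly when both wires are active.
So the reduction is correct.

Draw both chains along the spiral, and regard the last cell $Y$ as a single block. It is
horizontally consecutive. It is drawn as a union of two decreasing sequences, so it avoids $123$.
Suppose that $a,b,c,d,e$ is an occurrence of $41352$. Then $a,b,d,e$ is an occurrence of $3142$,
and the proof of Proposition~\ref{pro-spiral} puts $b,d,e$ in one block. This block contains
$132$, so it is the last cell. It also contains $c$, and $b,c,d$ form $123$, a contradiction.
\end{proof}

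\section{Matching algorithms}\label{sec-alg}

\begin{theorem}\label{thm-alg}
Permutations of length $n$ have treewidth
\begin{itemize}
\item $O(\sqrt n)$ in $\Av(3412)$, $\Av(3142)$, $\Av(4213)$, and in $\St(\cD)$ when
$\alpha(\cD)=1/2$,
\item $O(n^{2/3}\log n)$ in $\Av(41352)$, and in $\St(\cD)$ when $\alpha(\cD)=2/3$.
\end{itemize}
Hence PPM on these classes can be solved in time $2^{O(\sqrt n\log n)}$ and
$2^{O(n^{2/3}\log^2n)}$, respectively.
\end{theorem}

The running times follow from Fact~\ref{fact-tw}, and they hold even if only the pattern is
restricted. Together with the trivial $2^{O(n)}$ algorithm and Theorems~\ref{thm-hard}
and~\ref{thm-principal}, they give the following.

\begin{corollary}
Assume SH. If $\cD$ is not monotone-griddable, then the least exponent of $\cC$-PPM over all
classes $\cC$ with the computable $\cD$-rich path property is $\alpha(\cD)$. If $|\sigma|\ge4$,
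then the exponent of $\Av(\sigma)$-PPM is $1/2$ for the symmetries of $3412$, $3142$ and $4213$,
it is $2/3$ for those of $41352$, and it is $1$ otherwise.
\end{corollary}

Both bounds with exponent $2/3$ rest on the next lemma. Its proof uses the ball-growing technique
of Leighton and Rao~\cite{LR}.

\begin{lemma}\label{lem-diam}
If all permutations $\pi$ of length $n\ge2$ in a class satisfy
$\tw(\pi)=O(\sqrt{n\diam(\pi)})$, then they satisfy $\tw(\pi)=O(n^{2/3}\log n)$.
\end{lemma}
\begin{proof}
We first find a nonempty set $S$ of at most $2n/3$ points with $O(|S|n^{-1/3}\log n)$ edges
leaving it. We may assume that $n$ is large, and we use that $G_\pi$ has maximum degree at most
four. If $\diam(\pi)\le n^{1/3}$, then $\tw(\pi)=O(n^{2/3})$, and we take the larger side of a
balanced separator. Otherwise there are two disjoint balls of radius $\lfloor n^{1/3}/2\rfloor$,
and one of them has at most $n/2$ points. Some smaller ball with the same centre grows by a factor
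of at most $n^{1/\lfloor n^{1/3}/2\rfloor}=1+O(n^{-1/3}\log n)$ when its radius increases by one.
Take this ball for $S$.

A subgraph of $G_\pi$ induced by a set of points is contained in the incidence graph of the
corresponding subpermutation, which again belongs to the class. So we may remove $S$ and repeat
until at most $2n/3$ points remain. Deleting one end of each edge that was cut removes
$O(n^{2/3}\log n)$ points and leaves components of size at most $2n/3$. Recursing on the
components bounds the treewidth by a geometric series with sum $O(n^{2/3}\log n)$.
\end{proof}

\subsection{Staircases}\label{ssec-stair}

The first part of the next lemma is a variant of the structural step in~\cite{JOPsort}. We include
a proof of the form we need.

\begin{lemma}\label{lem-struct}
Suppose that $\cD$ contains no class from $\fA$. After the deletion of $O(1)$ points, each member
of $\cD$ is an inflation of a permutation $\rho$ of bounded length by \emph{pieces}, each declared
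rising or falling. A piece with $\ell$ points has $O(\ell)$ inversions if it is rising, and
$O(\ell)$ non-inversions if it is falling.

If $\cD$ also contains no class from $\fB$, we may require that, up to reversal, all pieces are
rising and $\rho\in21[\Inc,\Inc]$.
\end{lemma}
\begin{proof}
A member of $\cD$, read from left to right, crosses any horizontal line $O(1)$ times. Otherwise,
two applications of the Erd\H os--Szekeres theorem would give arbitrarily long alternating
sequences that are monotone on both sides of the line, and $\cD$ would contain a monotone
juxtaposition. The same holds with the axes exchanged. Moreover, for some $k$, the class $\cD$
contains neither the direct sum of $k$ copies of $\delta_k$, nor that of $k$ copies of
$\iota_k\ominus\iota_k$, nor their reverses.

Call a set of points \emph{rising} if it contains no skew sum of two sets of size $k^2$, and
\emph{falling} if it contains no such direct sum. A set that is not rising contains $\delta_k$ or
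$\iota_k\ominus\iota_k$, and symmetrically for falling. Cut a member of $\cD$ greedily from the
left into minimal vertical strips that are neither rising nor falling, and a remainder. A
horizontal line meets the height ranges of $O(1)$ of the strips, so a constant fraction of them
have disjoint height ranges. Among $(2k)^2$ such strips, some $2k$ would form a direct or a skew
sum, contrary to the choice of $k$. So there are $O(1)$ strips. Make the last point of each
minimal strip into a strip of its own. Now every strip is rising or falling.

Read from bottom to top, the permutation changes strips $O(1)$ times. Let the pieces be the
maximal runs within one strip. Consider a rising strip, and a horizontal line with $t$ of its
points below it. The number of its $t$ leftmost points that lie above the line equals the number
of its other points that lie below the line. These two sets form a skew sum, so each has fewer
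than $k^2$ points. Delete both sets, for one line between each two successive pieces of the strip,
and treat falling strips symmetrically. Each piece is now consecutive in both coordinates.

A piece $\beta$ of a rising strip is rising, and the same observation gives
\[
\sum_i|\beta_i-i|=2\sum_t|\{i:i\le t<\beta_i\}|\le2k^2|\beta|.
\]
The left side bounds the number of inversions~\cite{DG}. Falling pieces are symmetric.

For the second part, choose $h$ so that for each class in $\fB$, its member with all inflating
sequences of length $h$ is absent from $\cD$. Delete the pieces with at most $2k^2h$ points. A
remaining rising piece avoids $\delta_{2k^2}$ and so contains $\iota_h$, and a falling one
contains $\delta_h$. Hence all pieces are of the same kind, say rising, and $\rho$ avoids $132$,
$213$ and $321$. This means that $\rho\in21[\Inc,\Inc]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-alg} for staircases]
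Let $\pi\in\St(\cD)$ have length $n\ge2$ and $t$ nonempty cells. Split each point into a vertex of
the $x$-path and a vertex of the $y$-path, joined by an edge called a \emph{rung}. The resulting
graph $H$ has $G_\pi$ as a minor. It consists of the rungs, a path for each nonempty row and
column, and $O(t)$ \emph{connectors} joining successive row paths and successive column paths.
Apply Lemma~\ref{lem-struct} to every cell.

Suppose that $\alpha(\cD)=2/3$. Draw the row and column paths as disjoint segments in the plane,
and reserve one side of each segment for each of its two cells. For each piece, attach a handle,
twisted if necessary, that carries its rungs. Two of these rungs cross only if they form an
inversion in a rising piece or a non-inversion in a falling one. Each connector and each rung of a
deleted point gets a handle of its own. The drawing has Euler genus $O(t)$ and $O(n)$ crossings,
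so $\tw(\pi)=O(\sqrt{tn})$. An edge of $G_\pi$ joins cells that are at most three apart in the
sequence of nonempty cells. Thus $t=O(\diam(\pi))$, and Lemma~\ref{lem-diam} applies.

Suppose that $\alpha(\cD)=1/2$. Draw the row and column paths on concentric circles, in their
order along the staircase. The pieces of a cell keep their cyclic order up to reflection. So we
can orient the circles one after another and draw the pieces of each cell in disjoint bands across
its annulus, with $O(n)$ crossings in total. Each annulus must carry $O(1)$ further curves, namely
the rungs of deleted points and parts of at most two connectors. These can be drawn to cross each
other curve of the annulus, and each of its two circles, $O(1)$ times. So $H$ has a plane drawing
with $O(n)$ crossings, and $\tw(\pi)=O(\sqrt n)$.
\end{proof}

\subsection{Principal classes}

Symmetries preserve the incidence graph, so we may choose any representative of each type.

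\begin{proposition}
If $\pi$ of length $n$ avoids $2143$ or avoids $3142$, then $\tw(\pi)=O(\sqrt n)$.
\end{proposition}
\begin{proof}
Let $T$ be the binary search tree obtained by inserting the values of $\pi$ from left to right.
Draw each edge of $T$ vertically from the parent to the height of the child, and then horizontally
to the child. Draw the $x$-path with straight segments.

The points to the left of a vertical line divide it into gaps. The points to its right whose
heights fall in one gap form a subtree of $T$, so at most one edge of $T$ crosses the line in each
gap. Taking the line just to the right of a point, we see that $T$ does not cross itself.

Suppose that an ascending edge $bc$ of the $x$-path crosses the horizontal segments leading to $e$
and to $e'$, with $e$ below $e'$. Then some point $a$ to the left of $b$ lies vertically between
$e$ and $e'$. The points $a,b,c,e$ form $3142$ and the points $a,b,c,e'$ form $2143$, a
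contradiction. So ascending edges take part in at most $n$ crossings. Along a horizontal segment,
crossings with ascending and descending edges alternate, and the $x$-path does not cross vertical
segments. Hence there are at most $3n$ crossings, and the union of $T$ and the $x$-path has
treewidth $O(\sqrt n)$.

Route each edge of the $y$-path along $T$. The values in a subtree form an interval, so each edge
of $T$ is used at most twice, and each vertex at most six times. Adding to each bag the ends of
all the routes that meet it gives a tree decomposition of $G_\pi$ of width $O(\sqrt n)$.
\end{proof}

For the last two classes, we draw both paths of $G_\pi$ with straight segments. Neither path
crosses itself.

\begin{lemma}\label{lem-tails}
Suppose that each point of $\pi$ can be joined to the unbounded face of this drawing by a curve
that crosses edges at most $k$ times, where $k\ge1$. Then $\tw(\pi)=O(\sqrt{kn})$.
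\end{lemma}
\begin{proof}
Enclose the drawing in a disc, and take a breadth-first search tree of its faces, rooted at the
unbounded face. Each point is incident with a face of depth at most $k$. From each point, draw a
\emph{tail} that follows the tree from this face to the boundary of the disc. By running the tails
side by side along the tree, we make them pairwise disjoint.

Glue two copies of the disc into a sphere. Keep the $x$-path and the tails in the first copy, and
the $y$-path and the tails in the second. The two tails of a point join into one edge. We obtain a
graph with $2n$ vertices and $O(kn)$ crossings, and contracting the joined tails gives $G_\pi$.
Fact~\ref{fact-draw} applies.
\end{proof}

\begin{proposition}
If $\pi$ of length $n$ avoids $41352$, then $\tw(\pi)=O(n^{2/3}\log n)$. If it avoids $1342$, the
complement of $4213$, then $\tw(\pi)=O(\sqrt n)$.
\end{proposition}
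\begin{proof}
Since $41352$ contains $1342$, in both cases $\pi$ avoids $41352$. Fix a point $q_0$ of $\pi$ and
take it as the origin. As long as possible, let $q_j$ be
\begin{itemize}
\item the lowest point with $y>0$ to the left of $q_{j-1}$, if $j\equiv1$,
\item the leftmost point with $x>0$ above $q_{j-1}$, if $j\equiv2$,
\item the highest point with $y<0$ to the right of $q_{j-1}$, if $j\equiv3$,
\item the rightmost point with $x<0$ below $q_{j-1}$, if $j\equiv0$,
\end{itemize}
where congruences are modulo four. A quarter turn permutes these rules cyclically and preserves
$41352$. So each argument below applies, after rotation, to all four residues.

For $j\equiv1$, the point $q_{j+3}$ is to the left of $q_j$, since otherwise
$q_j,q_{j+3},q_0,q_{j+1},q_{j+2}$ form $41352$. It follows that $q_j$ is to the left of, above, to
the right of or below \emph{all} earlier terms for $j\equiv1,2,3,0$, respectively. In particular,
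the sequence ends, say with $q_t$.

\emph{A curve with $O(t+1)$ crossings.} Let $\lambda_j$ be the line through $q_j$ that is vertical
for even $j$ and horizontal for odd $j$. Start upwards from $q_0$ along $\lambda_0$, and on
reaching $\lambda_{j+1}$ from $\lambda_j$, turn right onto it. This gives segments
$s_0,\dots,s_t$, the last of which is a ray. We claim that each meets $O(1)$ edges.

A vertical segment meets the $x$-path at most once. So it suffices to show that the points in its
height range, read from bottom to top, change sides $O(1)$ times. Horizontal segments are
analogous. By the choice of $q_1$ and $q_2$, the points inside the range of $s_0$ are all on one
side of it, and the same is true for $s_1$. For $j\ge2$ we may assume that $j\equiv2$. Then $s_j$
descends from the height of $q_{j-1}$ to that of $q_{j+1}$, or to infinity if $j=t$. The points
inside this range with $y<0$ are to the left of $s_j$, by the rule defining $q_{j+1}$. Those with
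$y>0$ are to the right of $q_{j-2}$, by the choice of $q_{j-1}$. Among the latter, no point $c$ to
the left of $s_j$ is above a point $e$ to its right, since $q_{j-1},q_{j-2},c,q_j,e$ would form
$41352$. This proves the claim. After a small perturbation, we have a curve from $q_0$ to the
unbounded face with $O(t+1)$ crossings.

\emph{The class $\Av(1342)$.} If $t\ge8$, then $q_8,q_4,q_6,q_7$ form $1342$. So in this class
$t\le7$ for every $q_0$, and Lemma~\ref{lem-tails} gives $\tw(\pi)=O(\sqrt n)$.

\emph{The class $\Av(41352)$.} We show that $t\le12\diam(\pi)$. Let $R_j$ be the closed bounding
rectangle of $q_0,\dots,q_j$. Suppose that $j+12\le t$, and let $d$ be adjacent on the $x$-path to
a point in $R_j$. There are terms on both sides of $R_j$ among $q_{j+1},\dots,q_{j+4}$, so $d$
lies in the horizontal range of $R_{j+4}$. Choose $i\equiv1$ with $j+4<i\le j+8$. Then $d$ is
horizontally between $q_i$ and $q_{i+2}$. It is not above $q_{i+4}$, since otherwise
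$q_{i+4},q_{i+3},q_i,d,q_{i+2}$ form $41352$. So $d$ is not above $R_{j+12}$, and by a half turn
it is not below $R_{j+12}$ either. Neighbours on the $y$-path are handled by a quarter turn. Thus
all neighbours of points in $R_j$ lie in $R_{j+12}$.

Since $q_t\notin R_{t-1}$, the distance from $q_0$ to $q_t$ is at least $t/12$.
Lemma~\ref{lem-tails} now gives $\tw(\pi)=O(\sqrt{n\diam(\pi)})$ throughout $\Av(41352)$, and
Lemma~\ref{lem-diam} applies.
\end{proof}

This completes the proof of Theorem~\ref{thm-alg}.

\section{Open problems}

Theorem~\ref{thm-hard} retains the assumption of~\cite{JOP} that $\cD$ is not monotone-griddable.
Our proof needs it in order to place many markers in one cell. However, a long path with
monotone-griddable entries can still have room for many non-monotone gates.

\begin{problem}
What is the exponent of $\St(\cD)$-PPM when $\cD$ is monotone-griddable?
\end{problem}

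Our upper and lower bounds agree on the power of $n$, but we have not determined the logarithmic
factors. The reduction for $4123$, in particular, is larger by one such factor than the
reductions of~\cite{JOP} for the other principal classes of exponent $1$.

\begin{problem}
Does 3-SAT with $m$ clauses reduce to instances of $\Av(4123)$-PPM of size $O(m\log m)$?
\end{problem}

\end{document}
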